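# Shorter single-strip triangulations via 2-factors with few cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gopi and Eppstein showed that a triangulated closed surface with $n$ triangles can be subdivided into a single cyclic strip of fewer than $3n/2$ triangles. An argument of Mömke and Svensson lowers this to $4n/3$. We prove the bound $13n/10-1$ for arbitrary topology, $5n/4-1$ for the sphere, and $5n/4+O(\sqrt n)$ for every fixed surface. For arbitrary topology we also raise the coefficient in the lower bound from $39/37$ to $11/9$. The upper bounds come from new bounds on the number of cycles in a 2-factor of a 3-connected cubic graph.

## 1. Introduction

A *model* $T$ is a finite simplicial triangulation of a closed connected surface. It has $n$ triangles and Euler genus $g=2-\chi$, and hence $3n/2$ edges and $n/2+2-g$ vertices. Its dual graph $G$ is a simple 3-connected cubic graph on $n$ vertices.

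A *subdivision* of $T$ is a triangulation of the same surface in which each triangle lies in a triangle of $T$. Let $\sigma(T)$ be the least number of triangles in a subdivision whose dual has a Hamiltonian cycle, that is, whose triangles form one cyclic strip. We write $c(F)$ for the number of components of a graph $F$, and $\partial U$ for the set of edges leaving a vertex set $U$.

### Previous results

Gopi and Eppstein [GE] proved $\sigma(T)<3n/2$ and constructed spheres that need at least $39n/37-4$ triangles. Their method turns any 2-factor $F$ of $G$ into a strip of $n+2c(F)-2$ triangles.

The best general upper bound I know is implicit in the work of Mömke and Svensson [MS] on the travelling salesman problem. In a 2-connected cubic graph, their tour consists of a 2-factor and at most $(n-2)/6$ doubled edges. This gives a 2-factor with at most $(n+4)/6$ cycles, so $\sigma(T)\le(4n-2)/3$. I know of no better coefficient for spheres. For *bipartite* cubic graphs, van Zuylen [vZ] obtained 2-factors with about $n/8$ cycles.

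Shorter tours in cubic graphs are now known. Up to additive constants, the bounds are $13n/10$ by Candráková and Lukoťka [CL], $9n/7$ by Dvořák, Král' and Mohar [DKM], and $5n/4$ by Wigal, Yoo and Yu [WYY]. **These bounds do not transfer to strips**, because they use spanning subgraphs with isolated vertices. A spanning subgraph made of $a$ cycles and $i$ isolated vertices gives a tour of length $n+2a+i-2$, but a strip of length $n+2a+2i-2$. Lemma 3 shows that this is the exact cost for strips. The bound $2a+i\le n/4+1$ of [WYY] therefore yields only $3n/2$.

### New results

**Theorem 1.** Let $T$ be a model with $n$ triangles and Euler genus $g$.

- **(a)** $\sigma(T)\le 13n/10-1$, and such a strip can be found in polynomial time.
- **(b)** If $T$ is a sphere, then $\sigma(T)\le 5n/4-1$. Such a strip can be found in $O(n)$ time from a proper 4-colouring of $T$.
- **(c)** $\sigma(T)\le 5n/4-1+15\sqrt{gn}+24g$.
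- **(d)** There are infinitely many non-orientable models with $\sigma(T)\ge 11n/9-2$.

With the recent linear-time 4-colouring algorithm [IKM], the total time in (b) is $O(n)$. This halves the overhead of [GE] for spheres within the same time bound. Part (c) gives the coefficient $5/4$ whenever $g=o(n)$.

Parts (a) and (b) follow from a result about graphs.

**Theorem 2.** Every 3-connected cubic graph on $n$ vertices has a 2-factor with at most $(3n+10)/20$ cycles. If the graph is planar, it has one with at most $(n+4)/8$ cycles.

The Petersen graph attains the first bound and $K_4$ attains the second. I do not claim that the coefficients are asymptotically optimal.

### Method and tools

We contract some disjoint cycles, order the resulting graph, and sweep a random 2-factor in both directions. Each contracted cycle gives a definite saving over $(n+4)/6$.

Several ideas come from earlier work. Random perfect matchings with edge probabilities $1/3$ are used in [BSSS, MS]. Switching along alternating cycles appears in [BSSS, CLS, CL, vZ], and averaging over the boundary of a short cycle in [CL]. Playing two 2-factors against each other is the strategy of [vZ].

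We use the following results.

- **(T1)** [Ed] A nonnegative vector $x$ on the edges of a graph is a convex combination of perfect matchings if $x(\partial v)=1$ for every vertex $v$ and $x(\partial U)\ge1$ for every odd set $U$. Such a combination can be found in polynomial time [GLS].
- **(T2)** [KS] Every 3-edge-connected cubic graph has a 2-factor that meets every edge cut of size 3 or 4. It can be found in $O(n^3)$ time [BIT].
- **(T3)** [ET] Let $st$ be an edge of a connected graph with no cut vertex. In linear time the vertices can be ordered from $s$ to $t$ so that every other vertex has both an earlier and a later neighbour.
- **(T4)** [RSST] Every loopless planar graph is 4-colourable.
- **(T5)** (Tree–cotree decomposition [Ep].) Let a connected graph with a rooted spanning tree be cellularly embedded in a surface of Euler genus $g$. There are $g$ edges such that the union of the root, these edges, and the tree paths from their ends to the root has an open disc as its complement.

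## 2. Strips and even subgraphs

An *even subgraph* of a cubic graph is a spanning subgraph with all degrees 0 or 2. To *split* an edge $ab$ of a model, insert its midpoint and join it to the opposite vertices of the two triangles on $ab$. This adds two triangles and preserves the geometry.

**Lemma 3.** $\sigma(T)=n+2\min_Q c(Q)-2$, where $Q$ ranges over the even subgraphs of $G$.

*Proof.* The upper bound extends the construction of [GE]. Suppose $c(Q)>1$, and choose adjacent triangles $abx$ and $aby$ in different components of $Q$. Split $ab$ at $m$. Add to $Q$ the dual edges crossing $am$ and $mb$. Also add the edge crossing $mx$ if $abx$ was isolated in $Q$, and the edge crossing $my$ if $aby$ was isolated. The two components become one cycle. After $c(Q)-1$ splits we have a Hamiltonian cycle.

Conversely, a cyclic strip in a subdivision projects to a closed spanning walk in $G$. The edges traversed an odd number of times form an even subgraph $Q$. The walk must traverse at least $c(Q)-1$ other edges, each at least twice. The strip crosses no edge of the subdivision twice, so each corresponding edge of $T$ has a new vertex in its interior. By Euler's formula, each new vertex adds two triangles. ∎

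**Proof of Theorem 1(d).** We use the Petersen graph minus a vertex, a standard gadget for forcing short cycles in 2-factors (see [CL2]).

The six-vertex triangulation of the projective plane has ten triangles, and its dual is the Petersen graph. Take a sphere with $m$ triangles and replace each triangle by this projective plane with one triangle removed. The result is a model with $n=9m$. Its dual consists of $m$ disjoint pieces, each a Petersen graph minus a vertex, with three edges leaving each piece.

An even subgraph $Q$ uses zero or two of these three edges. If a piece contained no whole component of $Q$, then $Q$ would cover it by a single path. That path would extend to a Hamiltonian cycle of the Petersen graph, which does not exist. Hence $c(Q)\ge m$, and Lemma 3 gives $\sigma(T)\ge 11m-2$. ∎

## 3. The two sweeps

In Sections 3–5, $G$ is any 3-connected cubic graph on $n$ vertices. A cycle $C$ is *peripheral* if it is induced and $G-V(C)$ is nonempty and connected. Fix

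- a family $\mathcal C$ of vertex-disjoint peripheral cycles, and
- a random perfect matching $M$ with $\Pr(e\in M)=1/3$ for every edge $e$.

Let $F=G-M$ be the complementary 2-factor.

**Labels.** The *parts* are the cycles of $\mathcal C$ and the single vertices lying on none of them. Contracting each part gives a loopless multigraph $H$ with at least two vertices and no cut vertex. Choose an edge $e_0$ of $H$. Order the parts as $X_1,\dots,X_N$ by (T3), so that $e_0$ joins $X_1$ to $X_N$.

At each part, label every edge leaving it $L$ if it goes to an earlier part and $R$ if it goes to a later part. The one exception is $e_0$, which is labelled $L$ at $X_1$ and $R$ at $X_N$. Both labels then occur at every part.

**The cost of a single vertex.** For a part that is a single vertex $v$, put $w(v)=1$ if its two $F$-edges have the same label, and $w(v)=0$ otherwise. Exactly one pair of edges at $v$ has equal labels, so $\mathbb E\,w(v)=1/3$.

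**The cost of a cycle.** Let $C\in\mathcal C$. Each vertex of $C$ has one edge leaving $C$, its *pendant edge*, and takes the label of that edge. Let $p$ vertices have label $L$ and $q$ have label $R$.

A vertex of $C$ is *idle* if its pendant edge is in $M$. A set of vertices is idle if all its members are. If $C$ is idle, then it is a cycle of $F$, and we put $\ell=r=1$.

Otherwise $F\cap C$ consists of $|M\cap E(C)|$ paths, called *segments*. Their inner vertices are idle and their ends are not. Let $\ell$ count the segments with both ends labelled $L$, and $r$ those with both ends labelled $R$.

Call $C$ *alternating* if it has no idle vertex. Its edges then lie alternately in $M$ and $F$. With $z^+=\max(z,0)$, define
$$
u=\begin{cases}(\ell-\lfloor p/4\rfloor)^+ +(r-\lfloor q/4\rfloor)^+&\text{if $C$ is alternating,}\\ 0&\text{otherwise,}\end{cases}
$$
and
$$
w(C)=\ell+r-u,\qquad \operatorname{gain}(C)=\frac{|C|}{3}-\mathbb E\,w(C).
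$$

**Lemma 4.** $G$ has a 2-factor with at most
$$
\frac{n+4}{6}-\frac12\sum_{C\in\mathcal C}\operatorname{gain}(C)
$$
cycles.

*Proof.* Fix an outcome of $M$. The *forward sweep* visits $X_1,\dots,X_N$ in turn. At an alternating cycle $C$ it may *switch*, replacing the current 2-factor by its symmetric difference with $E(C)$. The result is again a 2-factor, and only edges of $C$ change.

Say that a cycle of the current 2-factor *closes at* $X_i$ if it avoids $e_0$, meets $X_i$, and meets no later part. Later switches do not affect which cycles close at $X_i$. Every cycle of the final 2-factor $F^+$ either contains $e_0$ or closes at exactly one part.

A cycle closing at $X_i$ can enter or leave $X_i$ only by edges labelled $L$ there. So a cycle closes at a single vertex only if both its $F$-edges have label $L$. At a cycle $C\in\mathcal C$, at most $\ell$ cycles close if we do not switch.

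Now suppose that $C$ is alternating. Let $a$ and $b$ be the numbers of cycles that would close at $C$ without and with a switch. We claim that
$$
a+b\le p/2. \tag{1}
$$

Consider the paths of the current 2-factor that avoid $e_0$, have both ends on $C$, and have a nonempty interior lying in earlier parts. They are disjoint and their ends have label $L$, so their number $h$ is at most $p/2$. Their union with $C$ has a binary cycle space of dimension $h+1$, and it contains all the $a+b$ cycles.

Each of these cycles contains an edge of $C$, and no edge of $C$ lies in two of them. So they are linearly independent. None passes through an $R$-vertex of $C$, since it would have to use that vertex's pendant edge. So $C$ is not in their span. Thus $a+b+1\le h+1$, which proves (1).

The sweep takes the better of the two options. At an alternating $C$, the number of cycles that close is then at most
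$$
\min(\ell,\lfloor p/4\rfloor)=\ell-(\ell-\lfloor p/4\rfloor)^+ .
$$

The *backward sweep* starts again from $F$, visits the parts in reverse order, and exchanges the roles of $L$ and $R$. Call its result $F^-$. Adding the two counts gives
$$
c(F^+)+c(F^-)\le 2\cdot\mathbf 1[e_0\in F]+\sum_{i=1}^N w(X_i).
$$
The right side has expectation $4/3+n/3-\sum_C\operatorname{gain}(C)$. So for some outcome, one of $F^+$ and $F^-$ satisfies the bound. ∎

Taking $\mathcal C=\emptyset$ recovers the bound $(n+4)/6$.

Each sweep takes linear time. For each path of the 2-factor minus $e_0$ in the visited parts, we store a pointer from each end to the other. A part can then be processed in time proportional to its size. Running both sweeps for every matching in the support of $M$ finds the 2-factor of Lemma 4.

## 4. The gain of a cycle

Fix $C\in\mathcal C$ of length $k$. A *run* is a maximal path of $C$ whose vertices have the same label. The number $t$ of runs is even and at least 2. Let $B$ be the set of the $t$ edges of $C$ that join different runs. For each run $I$ put
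$$
\delta_I=\tfrac13-\Pr(I\text{ is idle})\ge0,\qquad\text{and let}\qquad \delta=\sum_I\delta_I .
$$

**Lemma 5.** $\operatorname{gain}(C)\ge 2\delta+\mathbb E\,u+(t-2)\Pr(C\text{ is idle})$. In particular, $\operatorname{gain}(C)\ge0$.

*Proof.* Let $y$ be the number of idle runs. We show that for every outcome
$$
\ell+r\le |M\cap E(C)|-|F\cap B|+2y-(t-2)\,\mathbf 1[C\text{ is idle}]. \tag{2}
$$
If $C$ is idle, both sides equal 2.

Otherwise, each idle run lies in the interior of a segment. A segment containing $j$ edges of $B$ contains exactly $(j-1)^+$ idle runs. It therefore contributes $1-j+2(j-1)^+=|j-1|$ to the right side. It contributes 1 to the left side if $j$ is even, and 0 if $j$ is odd. This proves (2).

The first three terms on the right of (2) have total expectation
$$
\frac k3-\frac{2t}3+2\Big(\frac t3-\delta\Big)=\frac k3-2\delta .
$$
The lemma follows. ∎

**Lemma 6.** If $t=2$, then $(k-1)\delta+\mathbb E\,u\ge 2/3$.

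*Proof.* Let $Z$ count the idle vertices that lie in runs that are not idle. Then
$$
\mathbb E Z=\sum_I|I|\,\delta_I\le(k-1)\delta ,
$$
where $|I|$ is the number of vertices of $I$. It suffices to show that $\mathbb E(Z+u)\ge2/3$.

*Case 1: some run $J$ has an odd number of vertices.* With probability at least $2/3$, the run $J$ is not idle. We show that $Z+u\ge1$ on this event.

Suppose $Z=0$. Then no vertex of $J$ is idle, so $M$ matches every vertex of $J$ along $C$. Since $|J|$ is odd, $M$ contains an edge of $B$. Hence the other run is not idle either, and $Z=0$ implies that $C$ is alternating.

So $k$ is even, $p$ and $q$ are both odd, $\ell=(p-1)/2$ and $r=(q-1)/2$. One of $p,q$ is at least 3, say $p$. Then $\ell>p/4$, so $u\ge1$.

*Case 2: both runs have an even number of vertices.* Fix $e\in B$. With probability $1/3$ we have $e\in M$. We show that $Z+u\ge2$ on this event.

Neither run is idle, so $Z$ is the total number of idle vertices. This number is even, because $k$ is even and the other vertices are matched in pairs along $C$. If $Z=0$, then $C$ is alternating with $e\in M$, so $\ell=p/2$ and $r=q/2$. Both terms in the definition of $u$ are then at least 1. ∎

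**Lemma 7.**

1. If $k\le5$ or $\Pr(C\text{ is idle})\ge1/6$, then $\operatorname{gain}(C)\ge\dfrac{4}{3(k-1)}$.
2. If $t=2$ and $M$ is chosen uniformly from the three colour classes of a proper 3-edge-colouring, then $\operatorname{gain}(C)\ge2/3$.

*Proof.* (1) If $t=2$, then Lemmas 5 and 6 and $k\ge3$ give
$$
\operatorname{gain}(C)\ge2\delta+\mathbb E u\ge\frac2{k-1}\big((k-1)\delta+\mathbb Eu\big)\ge\frac4{3(k-1)} .
$$
Now let $t\ge4$, so that $k\ge4$.

If $k\ge6$, then $C$ is idle with probability at least $1/6$. Lemma 5 gives a gain of at least $1/3$, which suffices.

If $k=4$, the labels alternate around $C$. The two ends of any segment are adjacent on $C$, so they have different labels. Hence $\ell+r=2\cdot\mathbf 1[C\text{ is idle}]$, and the gain is at least $4/3-2/3=2/3$.

If $k=5$, then up to symmetry the vertices $v_1,\dots,v_5$ have labels $L,R,L,R,R$. Thus $\ell\le1$ and $r\le1$. A segment with ends $v_1,v_3$ must be $v_1v_2v_3$, since otherwise both $v_1v_2$ and $v_2v_3$ would be in $M$. So $\ell=1$ implies that $v_2$ is idle. Hence $\mathbb E(\ell+r)\le4/3$, and the gain is at least $1/3$.

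(2) Here $\delta$ is a nonnegative integer multiple of $1/3$. If $\delta\ge1/3$, apply Lemma 5. If $\delta=0$, Lemma 6 gives $\mathbb Eu\ge2/3$, and Lemma 5 applies again. ∎

## 5. Arbitrary topology

We prove the first bound of Theorem 2.

Let $F_1$ be a 2-factor given by (T2), and let $M_1$ be its complementary perfect matching. Then
$$
\text{every nonempty edge cut contained in $M_1$ has at least five edges.} \tag{3}
$$
If $c(F_1)=1$ we are done, so assume $c(F_1)\ge2$.

**The random matching.** We use a vector due to Kaiser, Král' and Norine [KKN]. Put $x_e=1/5$ on $M_1$ and $x_e=2/5$ on $F_1$. Then $x(\partial v)=1$ for every vertex $v$.

If $|U|$ is odd, then $|\partial U|$ is odd and at least 3. If $|\partial U|\ge5$, clearly $x(\partial U)\ge1$. If $|\partial U|=3$, then $F_1$ contains exactly two of its edges, so $x(\partial U)=1$. By (T1), there is a random perfect matching $M'$ with edge probabilities $x$.

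Let $M=M_1$ with probability $1/6$, and $M=M'$ otherwise. Every edge then lies in $M$ with probability $1/3$, because
$$
\tfrac16+\tfrac56\cdot\tfrac15=\tfrac56\cdot\tfrac25=\tfrac13 .
$$

**The family of cycles.** Call a cycle $C$ of $F_1$ *short* if $|C|\le9$. For each short $C$ we choose a peripheral cycle $C'$ with $V(C')\subseteq V(C)$.

- If $C$ is induced, put $C'=C$. By (3), each component of $G-V(C)$ sends at least five edges to $C$. At most nine edges leave $C$, so there is only one component. Moreover, $C'$ is idle whenever $M=M_1$, and hence with probability at least $1/6$.
- If $C$ has a chord, the chord and $C$ form two cycles of total length $|C|+2\le11$. Let $C'$ be a shortest cycle of $G[V(C)]$. It is induced and has length at most 5. Each component of $G-V(C')$ sends at least three edges to $C'$, so again there is only one component.

Let $\mathcal C$ consist of these cycles $C'$. They are vertex-disjoint, and Lemma 7(1) applies to each. Writing $k=|C|\ge|C'|$, we obtain
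$$
\operatorname{gain}(C')\ge\frac4{3(k-1)}\ge\frac{10-k}{15}.
$$
The last inequality is equivalent to $(k-5)(k-6)\ge0$, which holds for all integers $k$.

**Comparing two 2-factors.** Put $D=\sum_{C\text{ short}}(10-|C|)$. Counting vertices bounds $c(F_1)$, and Lemma 4 supplies a second 2-factor $F_2$:
$$
c(F_1)\le\frac{n+D}{10},\qquad c(F_2)\le\frac{n+4}6-\frac D{30}.
$$
Therefore
$$
\min\{c(F_1),c(F_2)\}\le\frac{c(F_1)+3c(F_2)}4\le\frac{3n+10}{20}.
$$

This is the first bound of Theorem 2. For a model, Lemma 3 now gives
$$
\sigma(T)\le n+\frac{3n+10}{10}-2=\frac{13n}{10}-1 .
$$
All steps take polynomial time by (T1)–(T3) and the remark after Lemma 4. This proves Theorem 1(a). ∎

## 6. Spheres and surfaces of small genus

**Proposition 8.** If the vertices of a model $T$ are properly 4-colourable, then its dual $G$ has a 2-factor with at most $(n+4)/8+5g/12$ cycles. Consequently, $\sigma(T)\le5n/4-1+5g/6$.

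*Proof.* Identify the colours with $\mathbb Z_2^2$, and give each edge of $T$ the sum of the colours of its ends. This is Tait's proper 3-edge-colouring of $G$. Let $M$ be a uniformly random one of its three colour classes.

Let $S$ be a largest vertex colour class of $T$, so $|S|\ge(n/2+2-g)/4$. For $v\in S$, the triangles containing $v$ form a facial cycle $C_v$ of $G$. These cycles are vertex-disjoint because $S$ is independent.

Each $C_v$ is induced, since a chord would give two triangles with the same three vertices. Also, the closed star of $v$ is an embedded disc. Its complement in the surface is nonempty and connected, and stays so after the vertices of $T$ are removed. Hence $G-V(C_v)$ is nonempty and connected. So each $C_v$ is peripheral, and we apply Section 3 with $\mathcal C=\{C_v:v\in S\}$.

We claim that at most $g$ of these cycles have more than two runs. Shrinking each face $C_v$ to a point embeds $H$ cellularly in the same surface. Let $H$ have $N$ vertices, $m$ edges and $f$ faces. Direct every edge from its $R$-end to its $L$-end. Every directed closed walk then uses $e_0$.

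Call a corner of the embedding *mixed* if one of its edges enters its vertex and the other leaves it. Each face has an even number of unmixed corners. It has none only if its boundary walk is directed, and this can happen only for the at most two faces incident with $e_0$. There are $2m$ corners in all, so the number of mixed corners is at most
$$
2m-2(f-2)=2N+2g .
$$
Every vertex of $H$ has at least two mixed corners, and a contracted cycle with $t$ runs has $t$. Since $t$ is even, the claim follows.

By Lemma 7(2), at least $|S|-g$ cycles have gain at least $2/3$. The others have nonnegative gain by Lemma 5. Lemma 4 gives a 2-factor with at most
$$
\frac{n+4}6-\frac13\left(\frac{n/2+2-g}4-g\right)=\frac{n+4}8+\frac{5g}{12}
$$
cycles. The bound on $\sigma(T)$ follows from Lemma 3. ∎

**Proof of Theorem 1(b) and the planar case of Theorem 2.** Every 3-connected cubic planar graph is the dual of a spherical model. Apply (T4) and Proposition 8 with $g=0$. Given the colouring, the algorithm consists of one ordering, six sweeps, and splits along a spanning tree of the resulting cycles. Each step takes linear time. ∎

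On other surfaces we first find a colouring that is nearly proper. The proof uses breadth-first layering in the manner of Baker [Ba].

**Lemma 9.** If $g\ge1$, the vertices of $T$ have a 4-colouring with at most $6\sqrt{gn}+9g$ monochromatic edges.

*Proof.* Write $\operatorname{eg}(K)$ for the least Euler genus of a surface in which a graph $K$ embeds. We first check that if $K$ and its induced subgraph $K[U]$ are connected, then
$$
\operatorname{eg}(K[U])+\operatorname{eg}(K/U)\le\operatorname{eg}(K). \tag{4}
$$

Embed $K$ in a surface $\Sigma$ of least Euler genus. Let $A$ be a thin regular neighbourhood of $K[U]$, with $b$ boundary circles. Capping these circles with discs gives a surface $\Sigma_1$ containing $K[U]$. Replacing $A$ in $\Sigma$ by a sphere with $b$ holes gives a connected surface $\Sigma_2$.

The graph $K/U$ embeds in $\Sigma_2$: join the points where edges cross the boundary of $A$ to one interior point of the holed sphere by internally disjoint arcs. Since $\chi(\Sigma_1)+\chi(\Sigma_2)=\chi(\Sigma)+2$, inequality (4) follows.

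Now let $h=\lceil\sqrt{n/(4g)}\,\rceil$, and divide the graph of $T$ into layers by distance from a vertex $\rho$. For some $j\in\{0,\dots,h-1\}$, at most $3n/(2h)$ edges join a layer $d\equiv j\pmod h$ to layer $d+1$. Call these the *cut edges*.

Put $U_0=\{\rho\}$. For $i\ge1$, let $U_i$ be the set of vertices at distance at most $j+(i-1)h$ from $\rho$. Let $K_i=T[U_i]/U_{i-1}$, rooted at the contracted vertex, and let $g_i=\operatorname{eg}(K_i)$. By (4), $\sum_i g_i\le g$.

Every vertex of $K_i$ is within distance $h$ of its root. Apply (T5) to a breadth-first tree of $K_i$ in an embedding of least Euler genus, which is cellular. We obtain a connected subgraph $Y_i$ consisting of the root and at most $2g_ih$ other vertices. Collapsing $Y_i$ to a point turns the surface into a sphere, so $K_i/V(Y_i)$ is planar.

Properly 4-colour each graph $K_i/V(Y_i)$, ignoring loops. Give each vertex of $U_i\setminus U_{i-1}$ the colour of its image there, and colour $\rho$ according to $K_1$.

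Let $W$ consist of $\rho$ and the non-root vertices of all the $Y_i$, so $|W|\le2gh+1$. Every monochromatic edge is a cut edge or has both ends in $W$. By Euler's formula, $T[W]$ has at most $3(|W|-1)+3g$ edges. The number of monochromatic edges is therefore at most
$$
\frac{3n}{2h}+6gh+3g\le6\sqrt{gn}+9g. \qquad ∎
$$

**Proof of Theorem 1(c).** By (b), we may assume $g\ge1$. Take the colouring of Lemma 9, and split its $d$ monochromatic edges one at a time. Each new vertex has four neighbours, two of which share a colour, so it can be given a colour different from all of them.

We obtain a properly 4-coloured subdivision $T'$ with $n+2d$ triangles. Every subdivision of $T'$ is a subdivision of $T$. By Proposition 8,
$$
\sigma(T)\le\frac54(n+2d)-1+\frac{5g}6\le\frac{5n}4-1+15\sqrt{gn}+24g. \qquad ∎
$$

## 7. What remains open

The optimal coefficient for arbitrary topology lies between $11/9$ and $13/10$. For spheres it lies between the value $39/37$ of [GE] and $5/4$. It is also open whether the bound in Theorem 1(a) can be achieved in the near-linear time of [GE].
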